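\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\renewcommand{\epsilon}{\varepsilon}

\title[A zero--infinity law for quantitative exact approximation]{A zero--infinity law for quantitative sets of exact approximation order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
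Let $E(\Psi,\omega)$ be the set of real numbers that are $\Psi$-well approximable but not $(1-\omega)\Psi$-well approximable. Baker and Ward asked when this set is non-empty, and when it has the Hausdorff dimension predicted by its natural cover. We determine its Hausdorff measures $\cH^s$, and hence its dimension, for every non-increasing $\Psi$ with $\sum q\Psi(q)<\infty$ and every $\omega$. They obey a zero--infinity law, governed by a series that depends on the arithmetic of the values of $\Psi$. We also prove the following.
\begin{itemize}[leftmargin=2ex]
\item If $\Psi$ lies in a Hardy field and is not of the form $cq^{-\tau}(1+O(q^{-\epsilon}))$ with $\tau\in\N$, then the predicted dimension is correct for every non-increasing $\omega$, however fast it decays.
\item If $\Psi(q)=cq^{-\tau}$ with $\tau\in\N_{\ge3}$, then the set passes from the predicted dimension to being empty at a threshold given by a Diophantine exponent of $c$.
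\item Up to sign and integer translation, $E(\Psi,\omega)$ can have any finite number of points. Its non-emptiness is a complete analytic property, so it has no Borel criterion.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in Diophantine approximation is to decide how precisely one can prescribe the rate at which a real number is approximated by rationals. For a non-increasing $\Psi:(0,\infty)\to(0,\infty)$, let $W(\Psi)$ be the set of $x\in\R$ such that $|x-p/q|\le\Psi(q)$ for infinitely many $(p,q)\in\Z\times\N$. By Jarn\'ik's theorem \cite{Jar} (see \cite{BDV2} for this form), if $0<s<1$ then the Hausdorff measure $\cH^s(W(\Psi))$ is zero or infinite according as $\sum q\Psi(q)^s$ converges or diverges.

The theory of exact approximation order studies differences of such sets. Jarn\'ik showed that $E(\Psi)=W(\Psi)\setminus\bigcup_{c<1}W(c\Psi)$ is non-empty when $\Psi(q)=o(q^{-2})$. G\"uting \cite{Gut} measured differences between functions that are a power of $q$ apart, and Beresnevich, Dickinson and Velani \cite{BDV} reduced the gap to a power of $\log q$. Bugeaud \cite{Bug} and Bugeaud and Moreira \cite{BM} then proved that $E(\Psi)$ and $W(\Psi)$ have the same dimension. The Hausdorff measure of $E(\Psi)$ is studied in \cite{TTWW}, and for vectors and matrices see \cite{BdS,HLW}.

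\subsection{The questions of Baker and Ward}
Let $\omega:(0,\infty)\to(0,1)$ tend to zero, and write
\[
\Phi=(1-\omega)\Psi,\qquad \Delta=\omega\Psi .
\]
Baker and Ward \cite{BW} introduced the set $E(\Psi,\omega)$ of those $x\in W(\Psi)$ such that $|x-p/q|\ge\Phi(q)$ for all $p\in\Z$ and all sufficiently large $q$. Up to sign, such a point lies in infinitely many of the \emph{windows} $p/q+[\Phi(q),\Psi(q)]$. Therefore
\begin{equation}\label{eq:upper}
\dim_H E(\Psi,\omega)\le\inf\Big\{s>0:\sum_{q\ge1}q\Delta(q)^s<\infty\Big\}.
\end{equation}
They posed two questions.
\begin{itemize}
\item[Q1.] When does $E(\Psi,\omega)$ contain a point?
\item[Q2.] When is \eqref{eq:upper} an equality?
\end{itemize}
Assuming some monotonicity and
\begin{equation}\label{eq:conv}
\sum_{q\ge1}q\Psi(q)<\infty,
\end{equation}
they obtained equality if $\Delta(q)\ge45\Psi(1/(2q\Psi(q)))$, and in a wider range if $1/\Psi(q)$ is always a multiple of $q^2$. For $\Psi(q)=q^{-\tau}$ and $\omega(q)=q^{-\sigma}$ these ranges are $\sigma<\tau(\tau-2)$ and, when $\tau$ is an integer, $\sigma<\tau(\tau-1)$. They also found that the set is empty when $\tau$ is an integer and $\sigma>\tau(\tau-1)$. This phenomenon was discovered independently by Moshchevitin and Pitcyn \cite{MP}. See \cite{Akh,GP} for related existence results.

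In this paper we answer Q2 for all pairs $(\Psi,\omega)$ satisfying \eqref{eq:conv}, and we show that Q1 has no answer of the same kind. We do not treat the case where the series in \eqref{eq:conv} diverges.

\subsection{Main results: Q2}
Replacing $\Phi(q)$ by $\max_{k\in\N}\Phi(kq)$ does not alter $E(\Psi,\omega)$. So there is no loss in assuming that
\begin{equation}\label{eq:norm}
\Phi(kq)\le\Phi(q)\qquad(k,q\in\N).
\end{equation}
Let
\[
K_N=\{x\in\R:|x-r/n|\ge\Phi(n)\text{ for every reduced fraction $r/n$ with }n\ge N\}.
\]
For a reduced fraction $p/q$ put
\[
F(p/q)=[p/q,\ p/q+\Psi(q)]\cap K_q,\qquad \ell(p/q)=\cL(F(p/q)),
\]
where $\cL$ is Lebesgue measure. Thus $\ell(p/q)\le\Delta(q)$ measures the part of the window at $p/q$ that is not excluded by a later fraction.

\begin{thm}\label{thm:main}
Let $\Psi$ be non-increasing, and assume \eqref{eq:conv} and \eqref{eq:norm}. For every $0<s<1$ and every non-empty open interval $V$,
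\[
\cH^s(E(\Psi,\omega)\cap V)=
\begin{cases}
0&\text{if }\sum_{p/q\in(0,1)}\ell(p/q)^s<\infty,\\
\infty&\text{if }\sum_{p/q\in(0,1)}\ell(p/q)^s=\infty.
\end{cases}
\]
In particular,
\[
\dim_H E(\Psi,\omega)=\inf\Big\{s>0:\sum_{p/q\in(0,1)}\ell(p/q)^s<\infty\Big\}.
\]
\end{thm}

No lower bound or regularity is imposed on $\omega$. Equality holds in \eqref{eq:upper} exactly when $\sum\ell(p/q)^s$ and $\sum q\Delta(q)^s$ have the same exponent of convergence. This can fail for simple functions even when the dimension is positive. For example,
\begin{equation}\label{eq:example}
\Psi(q)=q^{-3}+q^{-9}+q^{-12},\qquad\omega(q)=q^{-7}
\end{equation}
give dimension $1/6$, while the bound \eqref{eq:upper} is $1/5$ (Remark~\ref{rem:example}).

The size of $\ell(p/q)$ is controlled by the rational approximations to the single number $q\Psi(q)$. If some fraction $a/k$ satisfies $|\Psi(q)-a/(kq)|+\Delta(q)<\Phi(kq)$, then every window with denominator $q$ is excluded by a fraction with denominator $kq$. This is the obstruction found in \cite{BW,MP}. Up to small powers of $q$ it is the only one. For $0<\epsilon<1$, call $q$ \emph{$\epsilon$-resonant} if there is a reduced fraction $a/k\ne0$ with
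\begin{equation}\label{eq:res}
\Big|\Psi(q)-\frac a{kq}\Big|+\Delta(q)\le q^{\epsilon}\,\Psi(kq^{1-\epsilon}).
\end{equation}

\begin{cor}\label{cor:res}
In the setting of Theorem~\ref{thm:main}, suppose that for some $\epsilon$ the sum of $\varphi(q)\Delta(q)^s$ over those $q$ that are not $\epsilon$-resonant diverges. Then $\cH^s(E(\Psi,\omega))=\infty$.
\end{cor}

For most natural functions we can show that resonant denominators are rare. A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. For instance, the logarithmico-exponential functions form a Hardy field.

\begin{thm}\label{thm:hardy}
Let $\Psi$ be non-increasing, satisfy \eqref{eq:conv} and belong to a Hardy field. Suppose that there are no $c>0$, $\tau\in\N$ and $\epsilon>0$ with $\Psi(x)=cx^{-\tau}(1+O(x^{-\epsilon}))$. Then for every $\omega$ such that $\Delta$ is non-increasing, and every $0<s<1$, the measure $\cH^s(E(\Psi,\omega))$ is zero or infinite according as $\sum q\Delta(q)^s$ converges or diverges. In particular, equality holds in \eqref{eq:upper}.
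\end{thm}

So the threshold that exists for $q^{-3}$ is absent for $q^{-3}\log q$, for $q^{-5/2}$ and for $(q\log q)^{-2}$. For the last function the results of \cite{BW} require $\omega(q)\gg(\log q)^{-4}$.

\subsection{Main results: Q1}
The basic functions left out of Theorem~\ref{thm:hardy} are $cq^{-\tau}$ with $\tau\in\N_{\ge3}$. For these, put
\[
h_c(X)=\min\{n\in\N:n^{\tau-1}\|nc\|\le1/X\},\qquad
\beta=\limsup_{X\to\infty}\frac{\log h_c(X)}{\log X}\in[0,\infty],
\]
where $\|\cdot\|$ is the distance to $\Z$ and $\min\emptyset=\infty$.

\begin{thm}\label{thm:power}
Let $\Psi(q)=cq^{-\tau}$ with $c>0$ and $\tau\in\N_{\ge3}$, and let $\omega(q)=q^{-\sigma}$ with $\sigma>0$. Put $\sigma_*=\tau(\tau-1)(1+\tau\beta)$.
\begin{enumerate}
\item If $\sigma>\sigma_*$, then $E(\Psi,\omega)=\emptyset$.
\item If $\sigma<\sigma_*$, then $E(\Psi,\omega)$ has dimension $2/(\tau+\sigma)$, and its Hausdorff measure in that dimension is infinite.
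\end{enumerate}
\end{thm}

\begin{rem}
For rational $c$ we have $\beta=0$, which gives the threshold of \cite{BW}. For algebraic irrational $c$, Roth's theorem gives $\beta=\infty$. If the convergents of $c$ have denominators $n_{j+1}\asymp n_j^w$ with $w>\tau-1$, then $\beta=w/(w-\tau+1)$. Hence every number greater than $\tau^3-\tau$ occurs as a threshold.
\end{rem}

One might hope that non-emptiness, like dimension, is always decided by a series or an exponent. Our last theorem rules this out. A \emph{tree} is a set of finite words over $\N$ that is closed under taking prefixes. Only the values of $\Psi$ on $\N$ matter, so we regard $\Psi$ as a point of $(0,\infty)^{\N}$. Trees and functions both carry the product topology.

\begin{thm}\label{thm:tree}
There are a non-increasing function $\omega$ and a continuous map $T\mapsto\Psi_T$ with the following properties. For every tree $T$, the sequence $q^2\Psi_T(q)$ is decreasing, $\Psi_T(q)=q^{-3}+O(q^{-4})$, and $E(\Psi_T,\omega)\cap[0,1/2]$ is in bijection with the set of infinite branches of $T$.

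In particular, this set can have any finite cardinality or be countably infinite. The set of non-increasing $\Psi$ with $E(\Psi,\omega)\ne\emptyset$ is complete analytic, and so is not Borel.
\end{thm}

The main difficulty in Theorem~\ref{thm:main} is that $\ell(p/q)$ depends on $p$ as well as $q$, and that the denominators which contribute may form an arbitrarily sparse set. We show that, down to any fixed polynomial scale and on average over $p$, the set $F(p/q)$ is determined by boundedly many greatest common divisors $\gcd(pk+a,q)$. This forces the surviving parts of the windows to equidistribute for each individual $q$. Averaging over numerators was used for $E(\Psi)$, with prime denominators, by He, Li and Wang \cite{HLW}. To pass from equidistribution to Hausdorff measure we use Riesz energies, adapting an idea of Persson and Reeve \cite{PR}. The proof of Theorem~\ref{thm:hardy} uses auxiliary polynomials on short intervals, in the spirit of Thue's method and of Bombieri and Pila \cite{BP}.

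Section~\ref{sec:prelim} collects elementary lemmas. In Section~\ref{sec:empty} we prove Theorem~\ref{thm:power}(1) and Theorem~\ref{thm:tree}. Section~\ref{sec:tech} contains the technical results. Theorem~\ref{thm:main} and Corollary~\ref{cor:res} are proved in Section~\ref{sec:main}, and the remaining statements in Section~\ref{sec:apps}.

\medskip
\noindent\textbf{Notation.} Fractions are reduced, with positive denominator, unless we speak of pairs $(p,q)$. Formulas for $\Psi$ and $\omega$ are meant for large $q$. We write $B(y,r)$ for the open interval with centre $y$ and radius $r$, and $|I|$ for the length of an interval. The divisor function, Euler's function and the M\"obius function are $d$, $\varphi$ and $\mu$. We often use the bound $d(q)=q^{o(1)}$. The empty set has dimension zero.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractions and residue classes}

\begin{lem}\label{lem:equiv}
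Under the assumptions of Theorem~\ref{thm:main}, $x\in E(\Psi,\omega)$ if and only if one of $x$, $-x$ belongs to $F(p/q)$ for infinitely many $p/q$.
\end{lem}

\begin{proof}
A point of $E(\Psi,\omega)$ is irrational and lies in some $K_N$. Reducing its $\Psi$-approximations gives infinitely many distinct fractions, which remain $\Psi$-approximations because $\Psi$ is non-increasing. This proves one direction.

Conversely, let $x$ lie in infinitely many sets $F(p/q)$. Then $x\in W(\Psi)$ and $x\in K_N$ for some $N$. Also $x$ is irrational, since $0<x-p/q\le\Psi(q)=o(1/q)$ infinitely often. By \eqref{eq:norm}, the required lower bound holds for every pair whose reduced denominator is at least $N$. The other fractions stay a positive distance from $x$. So $x\in E(\Psi,\omega)$, and this set is symmetric.
\end{proof}

\begin{lem}\label{lem:balls}
Let $N\ge1$, and let $\rho$ be positive and non-increasing on $[N,\infty)$ with $t^2\rho(t)\le1$. For every interval $I$,
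\[
\cL\Big(I\cap\bigcup_{a/k:\,k\ge N}B(a/k,\rho(k))\Big)\ll\sum_{S=N,2N,4N,\dots}(1+S^2|I|)\rho(S).
\]
\end{lem}

\begin{proof}
The fractions with $S\le k<2S$ are $(2S)^{-2}$-separated. So at most $1+4S^2(|I|+2\rho(S))$ of their intervals meet $I$.
\end{proof}

\begin{lem}\label{lem:sieve}
Remove from $\Z$ at most $h$ residue classes whose moduli are powers of one prime $l$. If the remaining set is non-empty, then its density is at least $2^{-h}$.
\end{lem}

\begin{proof}
Two such classes are nested or disjoint, so we may take them disjoint, with densities $l^{-b_1}\ge l^{-b_2}\ge\cdots$. The density $R_j$ left after $j$ removals is a positive multiple of $l^{-b_j}$. Hence $R_{j-1}=R_j+l^{-b_j}\le2R_j$.
\end{proof}

\subsection{Energy}
For $0<s<1$ and a compactly supported finite measure $\nu$ on $\R$, let $\cI_s(\nu)=\iint|x-y|^{-s}\,d\nu(x)\,d\nu(y)$. We use two standard facts \cite[Theorem 8.7 and Lemma 12.12]{Mat}. First, a compact set that carries a non-zero measure of finite energy has infinite $\cH^s$-measure. Second,
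\begin{equation}\label{eq:fourier}
\cI_s(\nu)=c_s\int|\widehat\nu(\xi)|^2|\xi|^{s-1}\,d\xi
\end{equation}
for a constant $c_s>0$. Through \eqref{eq:fourier} we regard measures of finite energy as elements of a Hilbert space, whose norm we denote by $\|\cdot\|_s$.

\section{Proof of Theorem~\ref{thm:power}(1) and Theorem~\ref{thm:tree}}\label{sec:empty}

Both proofs use the observation from \cite{BW,MP} that a window is useless if it lies too close to a later rational.

\begin{proof}[Proof of Theorem~\ref{thm:power}(1)]
Put $\theta=\tau(\tau-1)$. For large $q$ let $n=h_c(4q^\theta/c)$, so that $n\le q^{\theta\beta+o(1)}$, and let $b$ be an integer nearest to $nc$. Then
\[
\Big|\Psi(q)-\frac b{nq^\tau}\Big|\le\frac14\Psi(nq^\tau),\qquad
\frac{\Delta(q)}{\Psi(nq^\tau)}=n^\tau q^{\theta-\sigma}\le q^{\sigma_*-\sigma+o(1)}.
\]
So if $\Phi(q)\le|x-p/q|\le\Psi(q)$ with $q$ large, then $x$ is at distance less than $\Phi(nq^\tau)$ from a multiple of $1/(nq^\tau)$. A point of $E(\Psi,\omega)$ would satisfy the hypothesis for infinitely many $q$ and the conclusion for only finitely many.
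\end{proof}

For a finite set $X\subset\Q$ let
\[
D_X=(0,1/2)\setminus\bigcup_{a/b\notin X}B(a/b,2b^{-3}).
\]

\begin{lem}\label{lem:place}
Let $U\subset(0,1/2)$ be open with $\cL(U\cap D_X)>0$, and let $\gamma\in\Q$. For every sufficiently large prime $n$ there is an integer $r$, not divisible by $n$, such that $y=r/n-\gamma$ and $V=[y,y+2n^{-3}]$ satisfy
\[
V\subset U,\qquad\cL(V\setminus D_{X\cup\{y\}})\ll_\gamma n^{-5}.
\]
\end{lem}

\begin{proof}
Let $\kappa=\cL(U\cap D_X)$, let $h$ be the denominator of $\gamma$, and fix an integer $S>32h/\kappa$. Remove from $U$ the closures of the intervals $B(a/b,2b^{-3})$ with $a/b\notin X$ and $b\le S$. This leaves an open set of measure at least $\kappa$. For large $n$, that set contains $V$ for at least $\kappa n/2$ integers $r$ prime to $n$.

Each of the corresponding points $y$ has the form $j/(hn)$ with $0\le j<hn$. For a given $b$, at most $8hn/b^2$ values of $j$ satisfy $0<|jb-ahn|<4hn/b^2$ for some $a$. Indeed, $jb$ runs modulo $hn$ through the multiples of $\gcd(b,hn)$, taking each value $\gcd(b,hn)$ times. Summing over $b>S$ excludes fewer than $\kappa n/4$ values. So we can choose $y$ such that $|y-a/b|\ge4b^{-3}$ whenever $b>S$ and $a/b\ne y$.

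Suppose that $a/b\notin X\cup\{y\}$ and that $B(a/b,2b^{-3})$ meets $V$. Then $b>S$ and $4b^{-3}\le|y-a/b|<2b^{-3}+2n^{-3}$, so $b>n$. Hence $1/(hnb)\le|y-a/b|<4n^{-3}$, that is, $b>n^2/(4h)$. Lemma~\ref{lem:balls} now gives the measure bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $X_*$ be the set of fractions in $[-3,3]$ with denominator less than $100$. Then $\cL(D_{X_*})>0$. List all finite words $v$ over $\N$ so that each comes after its prefixes. We construct fractions $p_v/q_v$, with odd prime denominators increasing along the list, and intervals
\[
W_v=p_v/q_v+[\Phi_v,\Psi_v]\subset(0,1/2).
\]
Write $X_v$ for $X_*$ together with the fractions $p_u/q_u$, where $u$ runs over the prefixes of $v$, including $v$. We require the following.
\begin{enumerate}[(a)]
\item $q_v^{-3}<\Phi_v<\Psi_v<q_v^{-3}+\frac12q_v^{-4}$. The numbers $\omega_v=1-\Phi_v/\Psi_v$ decrease along the list, and $\omega_v\le\frac12q_v^{-7}$.
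\item $\cL(W_v\cap D_{X_v})>0$. The intervals attached to the children of $v$ are disjoint and contained in $W_v$.
\item For $1\le j<q_v$, the interval $W_v+j/q_v$ lies in some $B(r/n,\frac12n^{-3})$ with $n>q_v$.
\end{enumerate}
We also keep the following true at every stage. For each word $u$ already treated, the interior of $W_u$, with the intervals of its treated children removed, is an open set $U_u$ with $\cL(U_u\cap D_{X_u})>0$.

Let $v$ be the next word and $u$ its parent. For the empty word, use $(0,1/2)$ and $X_*$ in place of $U_u$ and $X_u$. Lemma~\ref{lem:place} with $\gamma=0$ gives $p_v/q_v$ such that
\[
U=p_v/q_v+\big(q_v^{-3},\ q_v^{-3}+\tfrac12q_v^{-4}\big)
\]
lies in $U_u$ and meets $D_{X_v}$ in positive measure.

Now take $j=1,\dots,q_v-1$ in turn, and apply the lemma to $U$, $X_v$ and $\gamma=j/q_v$ with a large prime $n>q_v$. The resulting $y$ has denominator $nq_v$, and $2(nq_v)^{-3}<\frac14n^{-3}$. So the interval $y+(\frac14n^{-3},\frac12n^{-3})\subset U$ meets $D_{X_v}$ in positive measure. Its translate by $j/q_v$ lies in $B(r/n,\frac12n^{-3})$. Replace $U$ by this interval and continue.

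Finally, let $W_v$ be a closed subinterval of the last $U$ that meets $D_{X_v}$ in positive measure. If $W_v$ is short enough, all the requirements hold.

Let $\omega(t)$ be the minimum of $\frac12$, $\frac12t^{-7}$ and the numbers $\omega_v$ with $q_v\le t$. Then $\omega$ is non-increasing and $\omega(q_v)=\omega_v$. Put $\Psi_T(q_v)=\Psi_v$ for $v\in T$, and $\Psi_T(q)=q^{-3}$ for all other $q$. This depends continuously on $T$, and $q^2\Psi_T(q)$ decreases by (a). The function $\Phi_T=(1-\omega)\Psi_T$ satisfies $\frac12q^{-3}\le\Phi_T(q)\le2q^{-3}$, and hence \eqref{eq:norm}.

The intervals $W_v$ along an infinite branch of $T$ shrink to a point $x$, and different branches give different points. By (b), $x$ is a limit of points of the sets $D_{X_v}$ along the branch. So $|x-a/b|\ge2b^{-3}$ unless $a/b\in X_*$ or $a/b=p_v/q_v$ with $v$ on the branch. In the latter case $x-p_v/q_v\in[\Phi_T(q_v),\Psi_T(q_v)]$. By Lemma~\ref{lem:equiv}, $x\in E(\Psi_T,\omega)$.

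Conversely, let $x\in E(\Psi_T,\omega)\cap[0,1/2]$. For one choice of sign, $\pm x-p/q\in[\Phi_T(q),\Psi_T(q)]$ for infinitely many pairs $(p,q)$. If $\Psi_T(q)=q^{-3}$, then $\pm x$ is within $\frac12q^{-10}<\Phi_T(q^3)$ of $(pq^2+1)/q^3$. This can happen only finitely often. By (c), the same is true of the pairs with $q=q_v$, $v\in T$ and $p\not\equiv p_v\pmod{q_v}$. Hence $\pm x\in W_v+\Z$ for infinitely many $v\in T$. As $W_v\subset(0,1/2)$, this means that $x\in W_v$. By (b), these words lie on one infinite branch.

The relation $x\in E(\Psi,\omega)$ is Borel in $(x,\Psi)$, so non-emptiness is an analytic property. It is complete because the trees with an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kec}.
\end{proof}

\section{Technical results}\label{sec:tech}

\subsection{Technical results for Theorem~\ref{thm:main}}\label{sec:tech1}
We work under the assumptions of Theorem~\ref{thm:main}. Fix $0<s<1$ and an integer $A\ge3/s$. Implied constants may depend on $s$ and $A$. Put
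\[
\chi(t)=t^2\Psi(t),\qquad\eta(N)=\int_{N/2}^\infty t\Psi(t)\,dt.
\]
Monotonicity and \eqref{eq:conv} give
\begin{equation}\label{eq:tail}
\sum_{S=N,2N,4N,\dots}\chi(S)\le3\eta(N)\longrightarrow0\qquad(N\to\infty).
\end{equation}
Throughout this subsection $q$ is sufficiently large, $\delta=q^{-1/3}$, and a \emph{numerator} is an integer $0<p<q$ prime to $q$.

Near $p/q$ we use the coordinate $u=qx-p$. In this coordinate the window is
\[
I_q=[q\Phi(q),q\Psi(q)],
\]
whatever the value of $p$. A fraction $u=a/k$ corresponds to the rational $x=(pk+a)/(kq)$. Since $pk+a$ is prime to $k$, the reduced denominator of this rational is
\[
n=kq/g,\qquad\text{where } g=g_p(a/k):=\gcd(pk+a,q).
\]
For each $e\mid q$, the integers $p$ with $e\mid pk+a$ form at most one residue class modulo $e$. Hence, for every fraction $y$ and every $G\ge1$,
\begin{equation}\label{eq:biggcd}
\#\{p:g_p(y)>G\}\le d(q)\,q/G.
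\end{equation}

Let $\rho(k)=q\Psi(kq^{2/3})$, so that $k^2\rho(k)=\delta\chi(kq^{2/3})\le\delta$. Define
\[
B_p(a/k)=B\big(a/k,\ \min\{q\Phi(n),\rho(k)\}\big),\qquad G_p=I_q\setminus\bigcup_{y\in\Q}B_p(y).
\]
So $B_p(a/k)$ is the interval excluded by $a/k$, truncated at a radius that does not depend on $p$. If $g\le q^{1/3}$, then $q\Phi(n)\le\rho(k)$ and no truncation occurs. By \eqref{eq:norm},
\begin{equation}\label{eq:mono}
g_p(y)\mid g_{p'}(y)\quad\Longrightarrow\quad B_p(y)\subset B_{p'}(y).
\end{equation}
If $n<q$, then $a\ne0$ and $k<q$. The distance from $a/k$ to $I_q$ is then at least $1/k-q\Psi(q)\ge1/(2k)>\rho(k)$. So only fractions with $n\ge q$ affect $G_p$, and
\begin{equation}\label{eq:FG}
F(p/q)\subset(p+G_p)/q.
\end{equation}

\begin{lem}\label{lem:few}
Let $I\subset I_q$ be an interval with $|I|\ge q^{-A}$. There is a set $Y(I)$ of at most $2A+1$ fractions such that the intervals $B(a/k,\rho(k))$ with $a/k\notin Y(I)$ cover a subset of $I$ of measure at most $\delta|I|$.
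\end{lem}

\begin{proof}
Let $Y(I)$ consist of the $a/k$ with $k\le\frac12|I|^{-1/2}$ for which $B(a/k,\rho(k))$ meets $I$. Two distinct members with $k\le k'$ satisfy
\[
\frac1{kk'}\le|I|+\frac{2\delta}{k^2}\le\frac1{4kk'}+\frac{2\delta}{k^2},
\]
so $k'\ge q^{1/4}k$. All these denominators are at most $q^{A/2}$, which gives $\#Y(I)\le2A+1$. By Lemma~\ref{lem:balls} and \eqref{eq:tail}, the fractions with $k>\frac12|I|^{-1/2}$ cover measure $\ll\eta(q^{2/3})\,\delta|I|$.
\end{proof}

Given a numerator $p$, we apply the following procedure, starting with $I=I_q$.
\begin{itemize}
\item If $|I|<q^{-A}$, call $I$ \emph{short} and stop.
\item Otherwise remove from $I$ the intervals $B_p(y)$ with $y\in Y(I)$. This leaves at most $2A+2$ intervals. Call those of length at least $\delta^{1/2}|I|$ \emph{good}, and apply the procedure to each of the others.
\end{itemize}
Each round shrinks lengths by a factor $q^{-1/6}$, so there are at most $6A+1$ rounds. Hence there is $m=m(A)$ such that the procedure produces at most $m$ intervals and consults at most $m-1$ of the numbers $g_p(y)$. The good and short intervals cover $G_p$. By Lemma~\ref{lem:few}, every good interval $I'$ satisfies
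\begin{equation}\label{eq:good}
\cL(I'\setminus G_p)\le q^{-1/6}|I'|.
\end{equation}

Let $I(p/q)$ be the leftmost of the longest good intervals, and let $L(p/q)=|I(p/q)|/q$. If there is no good interval, put $L(p/q)=0$. By \eqref{eq:FG},
\begin{equation}\label{eq:cover}
\begin{gathered}
F(p/q)\text{ and }(p+G_p)/q\text{ are covered by $m$ intervals}\\
\text{of length at most }\max\{L(p/q),q^{-A-1}\}.
\end{gathered}
\end{equation}

We put two numerators in the same \emph{class} if the procedure consults the same fractions for both and finds the same values $g_p(y)$. Each fraction consulted is determined by the previous answers, so there are at most $d(q)^m$ classes. The interval $I(p/q)$ is constant on each class. A class is defined by at most $m$ equations $g_p(y_i)=g_i$, one of which is $g_p(0)=1$. M\"obius inversion therefore shows that
\begin{equation}\label{eq:class}
\begin{gathered}
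\text{the indicator of a class is a sum of at most $d(q)^m$ terms $\pm\mathbf 1_P$,}\\
\text{where each $P$ is a residue class modulo a divisor of $q$.}
\end{gathered}
\end{equation}

Put
\[
L_q=\max_pL(p/q),\qquad M_q=\sum_pL(p/q)^s.
\]
We call $q$ \emph{wide} if $L_q\ge q^{-A}$. If $q$ is not wide, then $M_q\le q^{-2}$. The next lemma says that a single surviving window forces many others to survive.

\begin{lem}\label{lem:equi}
If $q$ is wide, then $M_q\ge q^{1-o(1)}L_q^s$. Moreover, for every interval $V\subset[0,1]$,
\[
\sum_{p:\,p/q\in V}L(p/q)^s=\big(|V|+O(q^{-1/2})\big)M_q.
\]
\end{lem}

\begin{proof}
Choose $p_0$ with $L(p_0/q)=L_q$, and let $I$ be the interval from which the procedure cut $I(p_0/q)$. Consider the residues $p$ modulo $q$ such that
\begin{equation}\label{eq:dom}
g_p(y)\mid g_{p_0}(y)\qquad\text{for all }y\in Y(I)\cup\{0\}.
\end{equation}
The condition at $y=0$ makes $p$ a numerator. For each prime power $l^e$ exactly dividing $q$, each $y$ excludes at most one residue class modulo a divisor of $l^e$, and $p_0$ is not excluded. By Lemma~\ref{lem:sieve} and the Chinese remainder theorem, \eqref{eq:dom} has at least $q\,d(q)^{-2A-2}$ solutions.

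For each solution, \eqref{eq:mono} shows that $I(p_0/q)$ misses the intervals $B_p(y)$ with $y\in Y(I)$. Lemma~\ref{lem:few} then gives $\cL(G_p)\ge qL_q/2$. Since $L_q\ge q^{-A}$, it follows from \eqref{eq:cover} that $L(p/q)\ge L_q/(2m)$. This proves the first claim.

By \eqref{eq:class}, a class $C$ has $|V|\,\#C+O(d(q)^m)$ members with $p/q\in V$. Summing over the classes gives an error $O(d(q)^{2m}L_q^s)$, and the first claim finishes the proof.
\end{proof}

It remains to account for the truncation. It affects only fractions with $g>q^{1/3}$, and we control these on average over a class.

\begin{lem}\label{lem:count}
Let $C$ be a class, let $u\in\R$, and let $S\ge1$ satisfy $\chi(S)\le1$. The number of $p\in C$ for which some fraction $a/k$ satisfies
\[
g=g_p(a/k)>q^{1/3},\qquad S\le n=kq/g<2S,\qquad|u-a/k|<2q\Psi(n)
\]
is $\ll\chi(S)\,\#C+q^{3/4}$.
\end{lem}

\begin{proof}
Write $\Lambda_p(n,b)=pn+b$. Given such $p$ and $a/k$, the integer vector $v=(q/g)(k,a)$ satisfies $q\mid\Lambda_p(v)$. It lies in the parallelogram
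\[
\Pi=\{(n,b)\in\R^2:|n|\le2S,\ |nu-b|\le4qS\Psi(S)\},
\]
which has area $\alpha=32q\chi(S)$. Let $v_1$ be a shortest non-zero vector of $\Z^2$ in the norm with unit ball $\Pi$, let $\lambda_1$ be its norm, and extend it to a basis $v_1,v_2$ of $\Z^2$. Minkowski's theorem gives $\lambda_1^2\alpha\le4$.

If $v$ is parallel to $v_1$, then $a/k$ is determined. By \eqref{eq:biggcd} this accounts for at most $d(q)q^{2/3}$ numerators.

Otherwise $v=iv_1+jv_2$ with
\[
0<|j|=|\det(v_1,v)|\le J:=\lambda_1\alpha/2\le6\sqrt q .
\]
For each $j$, the integer $i$ lies in an interval $H_j$ of length $2/\lambda_1$. So it suffices to bound $\sum_{0<|j|\le J}\sum_{i\in H_j}R_j(i)$, where
\[
R_j(i)=\#\{p\in C:q\mid\Lambda_p(iv_1+jv_2)\}.
\]
Let $\overline R_j$ be the mean of the $q$-periodic function $R_j$.

Put $e_p=\gcd(\Lambda_p(v_1),q)$. The integers $\Lambda_p(v_1)$ and $\Lambda_p(v_2)$ are coprime. So the number of $i$ modulo $q$ with $q\mid\Lambda_p(iv_1+jv_2)$ is $e_p$ if $e_p\mid j$, and zero otherwise. Therefore
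\begin{equation}\label{eq:mean}
\frac2{\lambda_1}\sum_{0<|j|\le J}\overline R_j\le\frac2{\lambda_1}\cdot\frac{2J\,\#C}q=64\,\chi(S)\,\#C.
\end{equation}

To estimate the error, consider a residue class $p\equiv p_0\pmod h$ with $h\mid q$. Put $e=\gcd(n,q/h)$. The number of $p$ modulo $q$ in this class with $q\mid pn+b$ is $e$ if $he\mid p_0n+b$, and zero otherwise. By M\"obius inversion this number equals
\[
\sum_{e,e':\ ee'\mid q/h}e\,\mu(e')\,\mathbf 1\big[\,ee'\mid n,\ \ he\mid p_0n+b\,\big].
\]
On the line $(n,b)=iv_1+jv_2$, each condition in square brackets defines an arithmetic progression of $i$ or the empty set. It implies that $e$ divides $n$ and $b$, so the set is empty unless $e\mid j$. By \eqref{eq:class},
\[
\sum_{i\in H_j}R_j(i)=\frac2{\lambda_1}\overline R_j+O\Big(d(q)^{m+1}\sum_{e\mid\gcd(j,q)}e\Big).
\]
The errors sum to $O(d(q)^{m+2}J)=O(q^{3/4})$. Together with \eqref{eq:mean}, this proves the lemma.
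\end{proof}

When $L(p/q)>0$, let $\lambda_{p/q}$ be the uniform probability measure on $(p+I(p/q))/q$. Put
\[
\nu_q=\sum_pL(p/q)^s\lambda_{p/q},
\]
a measure of mass $M_q$. Say that $p/q$ is \emph{$N$-crowded} if $0<|p/q-r/n|<2\Psi(n)$ for some $r/n$ with $N\le n\le q$.

\begin{prop}\label{prop:loss}
If $N$ is sufficiently large and $q\ge N$ is wide, then
\[
\nu_q(\R\setminus K_N)+\sum_{p:\ p/q\text{ is $N$-crowded}}L(p/q)^s\ \ll\ \big(\eta(N)+q^{-1/6}\big)M_q.
\]
\end{prop}

\begin{proof}
Let $x=(p+u)/q\notin K_N$ with $u\in I(p/q)$. By \eqref{eq:good}, the points with $u\notin G_p$ have mass at most $q^{-1/6}M_q$. If $u\in G_p$, then $|x-r/n|<\Phi(n)$ for some $r/n$ with $n\ge N$ whose interval was truncated. For this fraction $g>q^{1/3}$.

First suppose that $n\le q^{A+1}$. On a class $C$, the interval $I(p/q)=I_C$ and the number $L(p/q)=L_C$ are constant. Apply Lemma~\ref{lem:count} with $S=N,2N,\dots$ up to $q^{A+1}$, average over $u\in I_C$, and sum over $C$. The mass of these points is
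\begin{equation}\label{eq:lossbound}
\ll\sum_CL_C^s\big(\eta(N)\,\#C+q^{3/4}\log q\big)\ll\big(\eta(N)+q^{-1/6}\big)M_q,
\end{equation}
where we used Lemma~\ref{lem:equi} and the bound on the number of classes.

Now suppose that $n>q^{A+1}$. A non-zero $L(p/q)$ is at least $q^{-A-2}$. By Lemma~\ref{lem:balls}, these fractions exclude a proportion $O(\eta(N))$ of the support of $\lambda_{p/q}$. This completes the bound for $\nu_q(\R\setminus K_N)$.

Finally, let $p/q$ be $N$-crowded by $r/n$. The corresponding $a/k$ is non-zero, and
\[
1/k\le|a/k|<2q\Psi(n)\le q/n^2=g^2/(qk^2).
\]
Hence $g>q^{1/2}$, and Lemma~\ref{lem:count} with $u=0$ gives the bound \eqref{eq:lossbound} again.
\end{proof}

\subsection{Technical results for Theorem~\ref{thm:hardy}}\label{sec:tech2}
We may assume that our Hardy field contains the function $x$ \cite{Ros}. Each of its elements has a limit in $[-\infty,\infty]$. For $h\ne0$ in the field, l'H\^opital's rule shows that $xh'/h$ and $\log|h|/\log x$ have the same limit, which we call the \emph{exponent} of $h$. If the exponent $\alpha$ is finite, then
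\begin{equation}\label{eq:deriv}
x^jh^{(j)}(x)/h(x)\longrightarrow\alpha(\alpha-1)\cdots(\alpha-j+1)\qquad(j\ge1).
\end{equation}
Indeed, the functions $u_j=x^jh^{(j)}/h$ satisfy $u_{j+1}=xu_j'+(u_1-j)u_j$, and the limit of $xu_j'$ must be zero if $u_j$ has a finite limit.

In this subsection $\Psi$ is as in Theorem~\ref{thm:hardy} and has finite exponent. Put $f(x)=x\Psi(x)$. Its exponent $\alpha$ is at most $-1$, and $f^{(j)}(x)\ll_jx^{-j}$ for all $j\ge0$. We first show that $f$ is far from every rational function.

\begin{lem}\label{lem:far}
For every $D$ there is $J\ge1$ such that, uniformly over real polynomials $P,Q$ of degree at most $D$,
\[
|Q(x)|f(x)\le x^{o(1)}\max_{0\le j\le J}x^j\big|(Qf-P)^{(j)}(x)\big|\qquad(x\to\infty).
\]
\end{lem}

\begin{proof}
We claim that for some integer $b\ge0$ we can write
\[
t^bf(xt)=c_1(x)+c_2(x)g_x(t),\qquad|c_2(x)|=x^{o(1)}f(x),
\]
where each derivative of $g_x$ at $t=1$ converges to that of an analytic function $g$ which is not rational.

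If $\alpha\notin\Z$, take $b=0$, $c_1=0$, $c_2=f$ and $g(t)=t^\alpha$. If $\alpha\in\Z$, take $b=-\alpha$ and $h=x^bf$, which has exponent zero. If $xh'$ were zero or had negative exponent, then $h=c+O(x^{-\epsilon})$ with $c>0$, contrary to our assumption. Since $xh'/h\to0$, the function $xh'$ therefore has exponent zero. Take $c_1=f$, $c_2=x^{1-b}h'$ and $g_x(t)=(h(xt)-h(x))/(xh'(x))$. Applying \eqref{eq:deriv} to $h'$ gives the claim with $g(t)=\log t$.

No non-zero polynomial multiple of $g$ is a polynomial. So for some $J$ the linear map
\[
\widetilde Q\longmapsto\big((\widetilde Qg)^{(j)}(1)\big)_{D+b<j\le J}
\]
is injective on polynomials of degree at most $D$. For large $x$ the same holds with $g_x$ in place of $g$, with a uniformly bounded inverse. Finally, $t^b(Qf-P)(xt)$ differs from $c_2(x)Q(xt)g_x(t)$ by a polynomial in $t$ of degree at most $D+b$. Taking $\widetilde Q(t)=Q(xt)$ proves the lemma.
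\end{proof}

\begin{prop}\label{prop:rare}
Fix $B\in\N$, and let $N$ be a large power of $2$. There are $O(N/\log N)$ integers $q\in[N,2N)$ for which some fraction $a/k\ne0$ satisfies
\[
k\le N^B,\qquad|f(q)-a/k|\le N^{-1/3}k^{-2}.
\]
\end{prop}

\begin{proof}
Fix $1\le K\le N^B$. Let $\cE$ be the set of $q\in[N,2N)$ that have such a fraction $a_q/k_q$ with $K\le k_q<2K$. Then
\begin{equation}\label{eq:approx}
|k_qf(q)-a_q|\le K^{-1}N^{-1/3}\qquad(q\in\cE).
\end{equation}
It suffices to prove that $\#\cE<N/\log^2N$. Suppose not. Repeated halving gives half-open intervals $[N,2N)=V_0\supset V_1\supset\cdots$ with
\[
|V_i|=2^{-i}N,\qquad\#(\cE\cap V_i)\ge|V_i|/\log^2N .
\]
We will find a rational function that takes the values $a_q/k_q$ on a short interval of this chain, and then extend that property to a long one.

\medskip\noindent\textbf{Step 1. A rational function on a short interval.}
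Put $T=2B+2$, $D=20T(B+1)$ and $X=KN^{1/6}$. Choose $i_0$ with $|V_{i_0}|^{D+1}\asymp N^{1/20}$, and let $n\in\Z$ be the left endpoint of $V_{i_0}$.

For $Q(x)=\sum_{j\le D-T}Q_j(x-n)^j$, the Taylor coefficients of $Qf$ at $n$ of orders $0,\dots,D$ are $D+1$ linear forms in $D-T+1$ variables. By Dirichlet's theorem there are integers $Q_j$, not all zero and of modulus at most $X$, for which each of these forms is within
\[
X^{-1+T/(D+1)}\le X^{-1}N^{1/20}
\]
of an integer. Let $P\in\Z[x]$ be the polynomial of degree at most $D$ with those integers as its Taylor coefficients at $n$.

On $V_{i_0}$ we have $(Qf)^{(D+1)}\ll XN^{-T-1}\le X^{-1}$. By Taylor's theorem, on this interval
\[
|Q|\ll KN^{1/6+1/20},\qquad|Qf-P|\ll K^{-1}N^{-1/6+1/10}.
\]
For $q\in\cE$ we have
\begin{equation}\label{eq:integer}
|Q(q)a_q-P(q)k_q|\le|Q(q)|\,K^{-1}N^{-1/3}+2K\,|(Qf-P)(q)|.
\end{equation}
The left side is an integer. On $V_{i_0}$ the right side is less than $1$, so there
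\begin{equation}\label{eq:identity}
Q(q)a_q=P(q)k_q.
\end{equation}
In particular $P\ne0$. Divide $P$ and $Q$ by their greatest common divisor in $\Z[x]$. Their coefficients are still bounded by $N^{O(1)}$, and \eqref{eq:identity} still holds for all but at most $D$ elements of $\cE\cap V_{i_0}$.

\medskip\noindent\textbf{Step 2. Doubling the interval.}
Take $J$ from Lemma~\ref{lem:far} and put $\kappa=1/(20J)$. Suppose that $i\le i_0$, that $|V_i|\le N^{1-\kappa}$, and that \eqref{eq:identity} holds for all but at most $D$ elements of $\cE\cap V_i$. We claim that on $V_{i-1}$
\begin{equation}\label{eq:step}
|Q|\le KN^{1/20+o(1)},\qquad|V_i|^j\,|(Qf-P)^{(j)}|\le K^{-1}N^{-1/3+1/20+o(1)}\quad(0\le j\le J),
\end{equation}
uniformly in $i$.

Where \eqref{eq:identity} holds, $(P(q),Q(q))=m_q(a_q,k_q)$ for an integer $m_q$. If $P$ and $Q$ are both constant, then $|m_q|=1$. Otherwise $m_q$ divides their resultant, a non-zero integer of size $N^{O(1)}$. So $m_q$ takes $N^{o(1)}$ values.

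Suppose that an integer $m'$ divides both $P(q)$ and $Q(q)$ at $D+1$ distinct integers $q$. The coefficients of $P$ and $Q$ have no common factor, so Cramer's rule shows that $m'$ divides the Vandermonde determinant of those integers. If $|m'|>N^{1/20}$, they must therefore span an interval of length at least $N^{c}$, where $c=1/(10D(D+1))$. Hence at most $N^{o(1)}(1+|V_i|N^{-c})$ elements of $V_i$ have $|m_q|>N^{1/20}$.

Since $|V_i|$ exceeds a fixed power of $N$, at least $|V_i|/(2\log^2N)$ integers in $V_i$ satisfy \eqref{eq:identity} with $|m_q|\le N^{1/20}$. By \eqref{eq:approx}, at these points
\[
|Q|\le2KN^{1/20},\qquad|Qf-P|\le K^{-1}N^{-1/3+1/20}.
\]
Among them we can select any bounded number with mutual distances $\gg|V_i|/\log^2N$. By Lagrange interpolation, a polynomial $R$ of bounded degree with $|R|\le1$ at all these points satisfies $|V_i|^j|R^{(j)}|\le N^{o(1)}$ on $V_{i-1}$. This gives the bound for $Q$ in \eqref{eq:step}, and the same bound for each $|V_i|^j|Q^{(j)}|$.

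Let $f_0$ be the Taylor polynomial of $f$ of degree $20JT$ at a point of $V_i$. Since $|V_i|/N\le N^{-\kappa}$, we have $|V_i|^j|(f-f_0)^{(j)}|\ll N^{-T}$ on $V_{i-1}$ for $j\le J$. So $Q(f-f_0)$ contributes at most $K^{-1}N^{-1}$ to the second quantity in \eqref{eq:step}. Interpolating the polynomial $Qf_0-P$ now proves the claim.

\medskip\noindent\textbf{Step 3. The contradiction.}
By \eqref{eq:step} and \eqref{eq:integer}, the identity \eqref{eq:identity} holds on all of $\cE\cap V_{i-1}$. So Step 2 can be repeated until $|V_i|\asymp N^{1-\kappa}$. Its only input is the exact identity, so no errors accumulate.

On this last interval, \eqref{eq:step} gives $x^j|(Qf-P)^{(j)}(x)|\le N^{-1/5}$ for $j\le J$. By Lemma~\ref{lem:far}, $|Q|f\le N^{-1/6}$ there, and hence $|P|<1$. So $P$ vanishes at every integer in $V_i$. This contradicts $P\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:res}}\label{sec:main}

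We keep the notation of Section~\ref{sec:tech1}. Sums involving $M_q$ run over sufficiently large $q$.

\subsection{The convergence case}
If $q$ is wide and large, Proposition~\ref{prop:loss} with $N=q$ gives
\[
\frac{M_q}2\le\nu_q(K_q)\le\sum_{p:\,L(p/q)>0}L(p/q)^s\min\Big\{1,\frac{\ell(p/q)}{L(p/q)}\Big\}\le\sum_p\ell(p/q)^s.
\]
In the other direction, \eqref{eq:cover} gives $\sum_p\ell(p/q)^s\ll M_q+q^{-2}$ for all large $q$. As $M_q\le q^{-2}$ when $q$ is not wide, we obtain
\begin{equation}\label{eq:series}
\sum_{p/q\in(0,1)}\ell(p/q)^s<\infty\iff\sum_qM_q<\infty\iff\sum_{q\text{ wide}}M_q<\infty.
\end{equation}
If these series converge, then the $s$-th powers of the lengths of all the intervals in \eqref{eq:cover} have a finite sum. By Lemma~\ref{lem:equiv} and periodicity, $\cH^s(E(\Psi,\omega))=0$.

\subsection{Measures of bounded energy}
Now suppose that the series in \eqref{eq:series} diverge. For each large $N$, choose a finite set $\mathcal Q_N$ of wide $q\ge N$ with $Z_N=\sum_{q\in\mathcal Q_N}M_q\ge1$. Define
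\[
\pi_N=\frac1{Z_N}\sum_{q\in\mathcal Q_N}\ \sum_{p:\ p/q\text{ is not $N$-crowded}}L(p/q)^s\lambda_{p/q}.
\]

\begin{lem}\label{lem:energy}
The energies $\cI_s(\pi_N)$ are bounded. For every fixed large $R$, the restrictions $\pi_N|_{K_R}$ converge weakly, as measures, to $\cL|_{K_R\cap[0,1]}$.
\end{lem}

\begin{proof}
Since $\cI_s(\lambda_{p/q})\ll L(p/q)^{-s}$, the diagonal terms contribute $O(1/Z_N)$ to the energy.

Let $p/q\ne p'/q'$ both occur in $\pi_N$, with $q\le q'$. As $p'/q'$ is not $N$-crowded, $|p/q-p'/q'|\ge2\Psi(q)$. Each of the two supports lies to the right of its fraction and within $\Psi(q)$ of it. So the supports are at distance at least $\frac12|p/q-p'/q'|$. It therefore suffices to prove that
\begin{equation}\label{eq:pair}
\sum_{p,p':\ p/q\ne p'/q'}\frac{L(p/q)^sL(p'/q')^s}{|p/q-p'/q'|^s}\ll M_qM_{q'}.
\end{equation}

By Lemma~\ref{lem:equi}, the weights $L(p'/q')^s$ give mass $O(rM_{q'})$ to any interval of length $r\ge q'^{-1/2}$. Summing over dyadic $r$ and using $s<1$, we obtain \eqref{eq:pair} for the pairs at distance at least $q'^{-1/2}$.

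For the other pairs, put $e=\gcd(q,q')$. The difference $p/q-p'/q'$ equals $je/(qq')$ with $j\ne0$, and each $j$ arises from at most $e$ pairs. So these pairs contribute
\[
\ll L_q^sL_{q'}^s\,e\sum_{1\le j\le q\sqrt{q'}/e}\Big(\frac{qq'}{je}\Big)^s\ll qL_q^s\cdot q'L_{q'}^s\cdot q'^{-(1-s)/2}.
\]
By Lemma~\ref{lem:equi} this is at most $M_qM_{q'}\,q'^{-(1-s)/2+o(1)}$, which proves \eqref{eq:pair}.

By Lemma~\ref{lem:equi} and Proposition~\ref{prop:loss}, $\pi_N$ converges weakly to $\cL|_{[0,1]}$. For $R'>R$ write $K_R=K'\cap K_{R'}$, where $K'$ is defined by the conditions with $R\le n<R'$. The set $K'\cap[0,1]$ is a finite union of intervals, so $\pi_N|_{K'}\to\cL|_{K'\cap[0,1]}$. Both $\cL([0,1]\setminus K_{R'})$ and $\limsup_N\pi_N(\R\setminus K_{R'})$ are $O(\eta(R'))$, by Lemma~\ref{lem:balls} and Proposition~\ref{prop:loss} respectively. Letting $R'\to\infty$ completes the proof.
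\end{proof}

\subsection{The divergence case}
By periodicity, it suffices to show that $\cH^s(E(\Psi,\omega)\cap\overline V)=\infty$ for every non-empty open interval $V\subset(0,1)$. Fix $R$ so large that $K=K_R$ meets $V$ in positive measure. For an open set $U\subset V$, let $\cM(U)$ be the convex set of positive measures with a bounded density that vanishes outside $K\cap U$.

\begin{lem}\label{lem:induct}
Let $\zeta\in\cM(U)$, $N_0\in\N$ and $\epsilon>0$. There are a finite union $O$ of intervals $(p/q,\,p/q+\Psi(q))$ with $q\ge N_0$, and a measure $\zeta'\in\cM(U\cap O)$, such that $\|\zeta'-\zeta\|_s<\epsilon$.
\end{lem}

\begin{proof}
Bounded almost everywhere convergence of densities on $(0,1)$ implies convergence in $\|\cdot\|_s$, by dominated convergence. So we may assume that $\zeta=h\,\cL|_K$, where $h\ge0$ is continuous with compact support in $U$.

By Lemma~\ref{lem:energy}, the measures $h\,\pi_N|_K$ are bounded in $\|\cdot\|_s$, and their Fourier transforms converge pointwise to $\widehat\zeta$. So they converge to $\zeta$ weakly in the Hilbert space. By Mazur's lemma, some finite convex combination $\zeta'$ of those with $N\ge N_0$ is within $\epsilon$ of $\zeta$ in norm. Take $O$ to be the union of the intervals attached to the fractions that occur in $\zeta'$.
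\end{proof}

Start with $\zeta_0=\cL|_{K\cap V}$ and apply Lemma~\ref{lem:induct} repeatedly, with $N_0=R+j$ at step $j$. We obtain sets $O_j$ and measures $\zeta_j\in\cM(V\cap O_1\cap\dots\cap O_j)$ with
\[
\|\zeta_j-\zeta_{j-1}\|_s<2^{-j-1}\|\zeta_0\|_s .
\]
The sequence $(\zeta_j)$ therefore has a non-zero limit in the Hilbert space. The masses are bounded, because $\zeta_j(\R)^2\le\cI_s(\zeta_j)$. So a subsequence converges weakly to a measure $\zeta$. Comparing Fourier transforms shows that $\zeta$ is the Hilbert space limit. Thus $\zeta$ is non-zero and has finite energy.

The measure $\zeta$ is carried by the compact set $K\cap\overline V\cap\bigcap_j\overline{O_j}$, which consequently has infinite $\cH^s$-measure. Each $O_j$ is a finite union, and $K\subset K_q$ for $q\ge R$. So every point of this set belongs to infinitely many $F(p/q)$. By Lemma~\ref{lem:equiv}, it belongs to $E(\Psi,\omega)$.

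This proves the zero--infinity law. The dimension formula follows, since $\sum\ell(p/q)$ converges by \eqref{eq:conv}. \qed

\begin{rem}\label{rem:example}
Consider the example \eqref{eq:example}. The fraction $y=(pq^2+1)/q^3$ excludes an interval of radius $q^{-9}+O(q^{-27})$. What remains of the window at $p/q$ is an interval of length $(1+o(1))q^{-12}$ at its right end. Suppose that another fraction $r/n$ with $n\ge q$ excludes a point of this interval. Comparing $r/n$ with $p/q$ gives $n\gg q^2$, and then comparing it with $y$ gives $n\gg q^6$. By Lemma~\ref{lem:balls}, such fractions remove measure $O(q^{-18})$. So $\ell(p/q)\sim q^{-12}$, and the dimension is $1/6$.
\end{rem}

\subsection{Proof of Corollary~\ref{cor:res}}
The terms with $\Delta(q)<q^{-A}$ have a finite sum. By \eqref{eq:series}, it suffices to show that $M_q\gg\varphi(q)\Delta(q)^s$ whenever $q$ is large, is not $\epsilon$-resonant and has $\Delta(q)\ge q^{-A}$.

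By \eqref{eq:biggcd}, at least $\varphi(q)/2$ numerators satisfy $g_p(y)\le q^\epsilon$ for all $y\in Y(I_q)$. Fix one of them. The interval $B_p(0)$ misses $I_q$. For $y=a/k\ne0$ in $Y(I_q)$, the radius of $B_p(y)$ is at most $r=q\Psi(kq^{1-\epsilon})$. If $B_p(y)$ meets $I_q$, then $|q\Psi(q)-y|\le r+|I_q|$. Since \eqref{eq:res} fails, $r+2|I_q|>q^\epsilon r$, and so $r<4q^{-\epsilon}|I_q|$.

The first round of the procedure therefore leaves at least half of $I_q$. It produces a good interval of length at least $|I_q|/(4A+4)$. Hence $L(p/q)\gg\Delta(q)$, as required. \qed

\section{Proof of Theorem~\ref{thm:hardy} and Theorem~\ref{thm:power}(2)}\label{sec:apps}

In both theorems the statements about zero measure, and the upper bounds for the dimension, follow by covering with whole windows. In particular, we may assume in Theorem~\ref{thm:hardy} that $\Psi$ has finite exponent, since otherwise the series always converges.

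In both cases $\Psi(2q)/\Psi(q)$ then tends to a limit less than $1$. So \eqref{eq:norm} holds for all large $q$, and it can be arranged for all $q$ by changing finitely many values of $\omega$. Below, $N$ runs over large powers of $2$. We use the fact that $\sum_{N\le q<2N}\varphi(q)\gg N^2$, which remains true if $o(N)$ terms are omitted.

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Suppose that $\sum q\Delta(q)^s$ diverges, and fix an integer $A\ge3/s$. Since $\Delta$ is non-increasing, $\sum_NN^2\Delta(2N)^s$ diverges. It still diverges when restricted to those $N$ with $\Delta(2N)\ge N^{-A}$.

Take such an $N$, and let $q\in[N,2N)$ be $\frac16$-resonant. Since $\Psi(t)\le t^{-2}$ for large $t$, the right side of \eqref{eq:res} is at most $q^{-3/2}k^{-2}$. Hence $k\le N^A$ and $|q\Psi(q)-a/k|\le N^{-1/2}k^{-2}$. By Proposition~\ref{prop:rare}, there are $O(N/\log N)$ such $q$.

The remaining $q\in[N,2N)$ contribute $\gg N^2\Delta(2N)^s$ to the sum in Corollary~\ref{cor:res}. That sum therefore diverges, and the theorem follows.
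\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}(2)]
Put $\theta=\tau(\tau-1)$ and $s=2/(\tau+\sigma)$. Choose $0<\epsilon<1/(\tau+1)$ so small that $\theta'=\theta-(\tau^2+2)\epsilon$ is positive and
\begin{equation}\label{eq:choice}
\sigma<\theta'(1+\tau\beta).
\end{equation}
A block $[N,2N)$ with fewer than $N/\log N$ integers that are $\epsilon$-resonant contributes $\gg1$ to the sum in Corollary~\ref{cor:res}. So it suffices to show that there are infinitely many such blocks. Suppose that there are not.

After multiplication by $q^\tau$, the inequality \eqref{eq:res} reads
\begin{equation}\label{eq:respower}
\Big|c-\frac{aq^{\tau-1}}k\Big|+cq^{-\sigma}\le cq^{(\tau+1)\epsilon}k^{-\tau}.
\end{equation}
Since $a\ne0$, this forces $q^{\tau-1}\ll k\le q^{O(1)}$. In particular, the right side is less than $1/(2k^2)$. Write $aq^{\tau-1}/k=b/n$ in lowest terms. Then $b\ne0$ and $n\le k$, so $b/n$ is a convergent of $c$ by Legendre's theorem.

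As $q$ ranges over $[N,2N)$, there are thus $O(\log N)$ possibilities for $b/n$, and $|b|\le N^{O(1)}$. For each of them, at most $2d(|b|)N^{1-\epsilon}$ values of $q$ have $\gcd(b,q)>N^\epsilon$. So every large block contains a resonant $q$ with $\gcd(b,q)\le N^\epsilon$. For this $q$,
\[
k=\frac{nq^{\tau-1}}{\gcd(b,q^{\tau-1})}\ge nN^{(\tau-1)(1-\epsilon)}.
\]
Substituting in \eqref{eq:respower} gives
\[
|c-b/n|+N^{-\sigma}\le n^{-\tau}N^{-\theta'}.
\]
Hence $h_c(N^{\theta'})\le n\le N^{(\sigma-\theta')/\tau}$ for every large power $N$ of $2$. As $h_c$ is non-decreasing, it follows that $\beta\le(\sigma-\theta')/(\tau\theta')$. This contradicts \eqref{eq:choice}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akh} R. K. Akhunzhanov, \emph{Vectors of a given Diophantine type II}, Sb. Math. 204 (2013).

\bibitem{BW} S. Baker and B. Ward, \emph{A quantitative framework for sets of exact approximation order by rational numbers}, arXiv:2510.18451.

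\bibitem{BdS} P. Bandi and N. de Saxc\'e, \emph{Hausdorff dimension and exact approximation order in $\R^n$}, preprint, 2023.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Sets of exact `logarithmic' order in the theory of Diophantine approximation}, Math. Ann. 321 (2001), 253--273.

\bibitem{BDV2} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. 179 (2006), no.~846.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{Bug} Y. Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann. 327 (2003), 171--190.

\bibitem{BM} Y. Bugeaud and C. G. Moreira, \emph{Sets of exact approximation order by rational numbers III}, Acta Arith. 146 (2011), 177--193.

\bibitem{GP} D. Gayfulin and S. Pitcyn, \emph{A note on exact approximations}, arXiv:2601.10051.

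\bibitem{Gut} R. G\"uting, \emph{On Mahler's function $\theta_1$}, Michigan Math. J. 10 (1963), 161--179.

\bibitem{HLW} Y. He, B. Li and B. Wang, \emph{Hausdorff dimension for exactly approximable matrices}, arXiv:2610.03442.

\bibitem{Jar} V. Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. 33 (1931), 505--543.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MP} N. Moshchevitin and S. Pitcyn, \emph{A note on general isolation result in Diophantine approximation}, Indag. Math., doi:10.1016/j.indag.2026.03.007.

\bibitem{PR} T. Persson and H. W. J. Reeve, \emph{A Frostman type lemma for sets with large intersections, and an application to Diophantine approximation}, arXiv:1302.0954.

\bibitem{Ros} M. Rosenlicht, \emph{Hardy fields}, J. Math. Anal. Appl. 93 (1983), 297--311.

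\bibitem{TTWW} B. Tan, C. Tian, B. Wang and J. Wu, \emph{Hausdorff measures of sets in exact Diophantine approximation}, arXiv:2511.02492.

\end{thebibliography}

\end{document}
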